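\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\del}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\MCG}{\operatorname{MCG}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\CFL}{\mathit{CFL}}
\newcommand{\CFK}{\mathit{CFK}}
\newcommand{\HFK}{\mathit{HFK}}

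\begin{document}

\title[Twists along tori and Heegaard Floer homology]{Dehn twists along tori and their action\\ on Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Link Floer homology; mapping class group action; torus twist; cork}

\begin{abstract}
Up to finite index, the mapping class group of a non-split link in $S^3$ is generated by Dehn twists along tori. We give a formula, over $\F_2$, for the action of such a twist on the full link Floer complex, for links in any three-manifold. For non-split links in $S^3$, and for irreducible homology spheres, it follows that the twists act through an elementary abelian $2$-group. We then determine when moving the basepoints around a knot $K\subset S^3$ acts non-trivially: this happens exactly when some indecomposable summand of the knot Floer complex has homology of finite odd dimension. If there is no such summand, twists along the boundary of the exterior of $K$ act trivially in every three-manifold that contains it. If there is one, Gompf's construction applied to $K$ produces corks.
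\end{abstract}

\maketitle

\section{Introduction}

Heegaard Floer theory assigns chain complexes to closed oriented three-manifolds \cite{OSprop} and to knots and links in them \cite{OSknot,Ras,OSlink}. These complexes are natural \cite{JTZ}, so mapping class groups act on them up to homotopy. We denote the action by $\rho$. It is defined through sequences of Heegaard moves, and it is usually hard to evaluate.

Sarkar \cite{Sar} studied the diffeomorphism that moves the basepoints once around a link component. He showed that for links in $S^3$ it acts by $\Id+\Psi\Phi$, where $\Phi$ and $\Psi$ count holomorphic disks, and he found that this involution is non-trivial for most knots with at most nine crossings. He conjectured the same formula in all three-manifolds, and Zemke \cite{Zquasi} proved it.

This diffeomorphism is a Dehn twist along a peripheral torus. Any embedded torus $T$ and any class $\gamma\in H_1(T)$ define such a twist $\tau_\gamma$, and by Johannson's work \cite{Joh} these twists account for the infinite part of the mapping class group. Besides the peripheral case, their action has been computed for swallow-follow tori of composite knots \cite{JZ,DMZ} and for the twists that push a basepoint along a loop \cite{Zgraph}. In this paper, we treat arbitrary tori, and we decide when Sarkar's involution is trivial.

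We work with the full complex $\CFL(Y,L,\mf{s})$ over $\F_2[U_1,V_1,\ldots,U_l,V_l]$. The versions used in \cite{Sar}, and the complex $\CF^-$ of a closed manifold, are specializations of it. For primitive $\gamma$, attach a round handle $S^1\times D^2\times[-1,1]$ to $Y\times[0,1]$ along a collar $T\times[-1,1]\subset Y\times\{1\}$, with $\del D^2$ glued to $\gamma$. This gives a cobordism from $Y$ to the manifold obtained by cutting along $T$ and filling both new boundary tori along $\gamma$. Let $W_\gamma$ be this cobordism followed by its reverse.

\begin{thm}\label{thm:formula}
Let $L$ be a pointed link in a closed connected oriented three-manifold $Y$, let $T\subset Y\sm L$ be an embedded torus, and let $\mf{s}$ be a $\Spinc$ structure with $\langle c_1(\mf{s}),[T]\rangle=0$. Then $\tau_\gamma$ preserves $\mf{s}$, and its action on $\CFL(Y,L,\mf{s})$ depends only on $\gamma$ modulo $2$. In particular $\rho(\tau_\gamma)^2\simeq\Id$. For primitive $\gamma$,
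\[
\rho(\tau_\gamma)\simeq\Id+\sum_{\mf{u}}F_{W_\gamma,L\times[0,1],\mf{u}},
\]
where $\mf{u}$ runs over the $\Spinc$ structures on $W_\gamma$ which agree with $\mf{s}$ outside the two round handles.
\end{thm}

The hypothesis on $\mf{s}$ is automatic when $T$ separates. Let $\Tw(Y,L)\subset\MCG(Y,L)$ be the subgroup generated by the twists along all tori in $Y\sm L$. It can be far from abelian: for composite knots it involves pure braid groups.

\begin{thm}\label{thm:abelian}
Suppose that $H_1(Y;\F_2)=0$ and that the exterior of $L$ is irreducible. Then $\Tw(Y,L)$ has finite index in $\MCG(Y,L)$, and it acts on $\CFL(Y,L)$ through an elementary abelian $2$-group. The same holds for $L=\varnothing$, with $\CF^-(Y)$ in place of $\CFL(Y,L)$.
\end{thm}

Next, we ask which twists act non-trivially. For a knot $K\subset S^3$, extend scalars to the algebraic closure $\ol{\F}_2$, and write $\CFK(K)=\CFL(S^3,K)$ as a direct sum of indecomposable bigraded complexes over $\ol{\F}_2[U,V]$. Call a summand \emph{odd} if its homology has finite odd dimension over $\ol{\F}_2$.

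\begin{thm}\label{thm:criterion}
Let $K$ be a knot in $S^3$ with exterior $M$. The following are equivalent.
\begin{enumerate}
\item $\CFK(K)$ has no odd summand.
\item Moving the basepoints around $K$ acts on $\CFK(K)$ by a map homotopic to the identity.
\item For every pointed link $(Y,L)$ and every embedding $M\subset Y\sm L$, all twists along $\del M$ act on $\CFL(Y,L)$ by maps homotopic to the identity.
\end{enumerate}
\end{thm}

Every incompressible torus in the complement of a knot in $S^3$ bounds a knot exterior, so this theorem applies to all of them.

Gompf \cite{Gom} defined a contractible four-manifold $C_{K,m}$ with boundary $S^3_{1/m}(K\#-K)$, together with a torus twist $\tau$ of its boundary. He proved, for certain double twist knots, that no non-zero power of $\tau$ extends smoothly over $C_{K,m}$, and asked which knots have this property. For torus knots $\tau$ does extend \cite{RR}. Dai, Mallick and Zemke \cite{DMZ} showed that $\tau$ extends over no homology ball if $m$ is odd and Sarkar's involution is non-trivial on the involutive connected complex of $K$. For the manifolds $C_{K,m}$ themselves, we find the exact range of the Floer obstruction over $\F_2$.

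\begin{cor}\label{cor:cork}
Let $m\neq0$. If $\CFK(K)$ has an odd summand, then $\tau$ does not extend to a diffeomorphism of $C_{K,m}$, so $(C_{K,m},\tau)$ is a cork. Otherwise, $\tau$ acts trivially on $\CF^-(\del C_{K,m})$.
\end{cor}

The proof of Theorem~\ref{thm:formula} brings two known ideas into Zemke's link Floer TQFT \cite{Zlink}. The first, used in \cite{Gom}, is that a torus twist is realized by a logarithmic transformation. The second is the linear formula of Morgan, Mrowka and Szab\'o \cite{MMS} for such transformations, whose Heegaard Floer form is due to Mark \cite{Mark}. Theorem~\ref{thm:criterion} rests on an identity which expresses a residue of $\Psi\Phi$ as a trace on homology. It is an instance of the relation between residues, traces and Atiyah classes \cite{Lip,DM}; compare also the universal Auslander--Reiten triangle of \cite{Min}. We prove the case that we need directly. Our methods say nothing about integer coefficients, or about mapping classes outside $\Tw(Y,L)$, such as periodic symmetries of hyperbolic knots.

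Section~\ref{sec:basics} lists the facts that we use from Heegaard Floer theory. Section~\ref{sec:mcg} describes the twist subgroup. In Section~\ref{sec:formula} we prove Theorems~\ref{thm:formula} and~\ref{thm:abelian}, and in Section~\ref{sec:residues} we prove Theorem~\ref{thm:criterion}. Section~\ref{sec:computations} contains examples and the proof of Corollary~\ref{cor:cork}.

\section{Heegaard Floer basics}\label{sec:basics}

A \emph{pointed link} is an oriented link $L$ with two basepoints $w_i,z_i$ on each component $L_i$. The complex $\CFL(Y,L,\mf{s})$ is free over $\F_2[U_1,V_1,\ldots,U_l,V_l]$, where $U_i$ and $V_i$ record multiplicities at $w_i$ and $z_i$. We write $\CFL(Y,L)$ for the sum over all $\mf{s}$. Diffeomorphisms preserve all orientations and basepoints.

If $O$ is an unknot in a small ball around the basepoint of $Y$, then
\[
\CFL(Y,O,\mf{s})=\CF^-(Y,\mf{s})\otimes_{\F_2[u]}\F_2[U,V],\qquad u=UV.
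\]
We regard $\CF^-(Y,\mf{s})$ as the part of this complex in Alexander grading zero. It is also the result of setting $V=1$. In this way, statements about links specialize to closed manifolds. The generator of $\HF^-(S^3)$ is placed in degree $0$.

A \emph{decorated cobordism} $(W,\mc{F})$ is a cobordism of links whose surface is divided by arcs into regions containing the $w$-basepoints and regions containing the $z$-basepoints. Its ends may be empty or disconnected, as long as each component of each end contains part of the link, and each component of $W$ contains part of the surface. The surface $L\times[0,1]$ always carries two vertical dividing arcs on each annulus. Zemke \cite{Zlink} defines chain maps $F_{W,\mc{F},\mf{u}}$ with the following properties, all up to homotopy.

\begin{enumerate}
\item[(F1)] The maps are invariant under diffeomorphisms. Products induce the identity, and disjoint unions induce tensor products.
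\item[(F2)] If $(W,\mc{F})$ is $(W_1,\mc{F}_1)$ followed by $(W_2,\mc{F}_2)$, then $F_{W_2,\mc{F}_2,\mf{u}_2}F_{W_1,\mc{F}_1,\mf{u}_1}$ is the sum of the maps $F_{W,\mc{F},\mf{u}}$ with $\mf{u}|_{W_1}=\mf{u}_1$ and $\mf{u}|_{W_2}=\mf{u}_2$.
\item[(F3)] Let $X$ be connected with connected boundary, and let $D\subset X$ be a boundary parallel disk with one dividing arc and $\del D=O$. Then $F_{X,D,\mf{u}}(1)$ represents the relative invariant $[X,\mf{u}]\in\HF^-(\del X)$, that is, the image of $1\in\HF^-(S^3)$ under the map of \cite{OSfour} for $X\sm B^4$.
\end{enumerate}
Invariance and (F2) are Theorems~A and~B of \cite{Zlink}. The rest holds by construction: in (F3), the pair is built from $(B^4,D)$ by attaching handles away from $O$.

For a knot $K\subset S^3$, the complex $\CFK(K)$ is bigraded, with $U$, $V$ and $\del$ of bidegrees $(-2,0)$, $(0,-2)$ and $(-1,-1)$. After inverting either $U$ or $V$, it is homotopy equivalent to a free module of rank one. Mirroring $K$ dualizes it. Write $\del$ as a matrix in a homogeneous basis, and let $\Phi$ and $\Psi$ be its derivatives with respect to $U$ and $V$. These chain maps commute up to homotopy, and up to homotopy they do not depend on the basis. By \cite{Sar,Zquasi}, moving the basepoints around $K$ acts by
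\[
\xi_K=\Id+\Psi\Phi .
\]

We will also use two standard isomorphisms. The first is the K\"unneth equivalence
\[
\CFK(K_1\#K_2)\simeq\CFK(K_1)\otimes\CFK(K_2).
\]
It is a decorated cobordism map \cite{Zsum}, and it carries the longitudinal twist along the boundary of the exterior of $K_1$ to $\xi_{K_1}\otimes\Id$; see \cite{JZ,DMZ}. The second is the large surgery isomorphism \cite{OSknot,Ras}, which for $n\gg0$ identifies each $\Spinc$ summand of $\HF^-(S^3_n(K))$ with the part of $H_*(\CFK(K))$ in one Alexander grading. It is the decorated cobordism map of a two-handle attached along the dual knot, where the link is a meridian of the dual knot. By (F1), it commutes with diffeomorphisms supported away from a neighborhood of $K$.

\section{Mapping class groups}\label{sec:mcg}

Identify a collar of $T$ with $\R^2/\Z^2\times[-1,1]$, and choose a smooth function $\phi$ which is $0$ near $-1$ and $1$ near $1$. For $\gamma\in H_1(T)=\Z^2$, the \emph{twist} $\tau_\gamma$ is the map $(x,r)\mapsto(x+\phi(r)\gamma,r)$, extended by the identity. Thus $\tau_{\gamma+\gamma'}=\tau_\gamma\tau_{\gamma'}$.

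For the rest of this section, assume that $H_1(Y;\F_2)=0$ and that the exterior $E$ of $L$ is irreducible. We allow $L=\varnothing$. Cut $E$ along its JSJ tori. Since $Y$ contains no Klein bottle and no non-separating torus, every Seifert fibered piece has a planar base. Removing neighborhoods of its exceptional fibers leaves a product $B\times S^1$ with $B$ planar. (Closed Seifert manifolds without incompressible tori can be ignored.) A Dehn twist $t_c$ of $B$ gives a twist $t_c\times\Id$ along the torus $c\times S^1$. We therefore have a homomorphism from the mapping class group $\MCG(B,\del B)$ to $\Tw(Y,L)$.

The following is a form of Johannson's finiteness theorem \cite{Joh}. We include the argument because of the basepoints.

\begin{lem}\label{lem:generators}
The group $\Tw(Y,L)$ is generated by the twists along the JSJ tori and the boundary tori of $E$, together with the images of the groups $\MCG(B,\del B)$. It has finite index in $\MCG(Y,L)$.
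\end{lem}

\begin{proof}
A compressible torus in $E$ bounds a solid torus or lies in a ball, and in both cases its twists are isotopic to the identity. An incompressible torus is isotopic to a JSJ torus, to a boundary torus, or to a vertical torus $c\times S^1$. Horizontal tori are excluded by the assumption on $Y$. The twists along $c\times S^1$ are generated by $t_c\times\Id$ and the twist $v_c$ in the direction of the fiber. Rotating the fibers on one side of $c$ shows that $v_c$ is a product of twists $v_b^{\pm1}$, where $b$ runs over the boundary components of $B$ on that side. This proves the first statement.

Each JSJ or boundary torus splits $Y$ into two rational homology solid tori with distinct rational longitudes. So there is a subgroup of finite index in $\MCG(Y,L)$ that preserves every piece and every such torus, and acts trivially on the homology of these tori. Its elements can be isotoped to the identity on the tori and near $L$. It is then enough to consider one piece at a time, relative to its boundary.

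A hyperbolic piece has a finite mapping class group, and a diffeomorphism relative to the boundary that is freely isotopic to the identity is a product of boundary twists. On a Seifert piece, a diffeomorphism can be made fiber preserving \cite{Wal}. After passing to finite index, it fixes each exceptional fiber. It is then the product of an element of $\MCG(B,\del B)$ and a rotation of the fibers, and since $B$ is planar the latter is a product of twists $v_b^{\pm1}$. Finally, if $E$ is closed and atoroidal, its mapping class group is finite, a well-known consequence of geometrization.
\end{proof}

The next lemma is closely related to the description of the level four braid group in \cite{BM}.

\begin{lem}\label{lem:lantern}
Let $\varphi$ be a homomorphism from $\Tw(Y,L)$ to any group, such that $\varphi(\tau)^2=1$ for every twist $\tau$. Then the image of $\varphi$ is an elementary abelian $2$-group.
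\end{lem}

\begin{proof}
It suffices to show that the image is abelian. Among the generators in Lemma~\ref{lem:generators}, the twists along JSJ and boundary tori are central, and generators from different pieces commute. So we only need to treat one group $\MCG(B,\del B)$.

Suppose that curves $c,c'\subset B$ meet transversely in two points. A neighborhood of their union is a sphere with four holes. The lantern relation writes $t_ct_{c'}$ as a product of five commuting twists and inverse twists. Hence $\varphi(t_ct_{c'})^2=1$, and so $\varphi(t_c)$ and $\varphi(t_{c'})$ commute.

View $B$ as a disk with holes at the vertices of a convex polygon. Its mapping class group is generated by boundary twists and by the twists $t_{ij}$ along the curves $c_{ij}$ surrounding the chords $ij$. Two such curves are disjoint or meet twice, unless the chords cross. If the chords $ik$ and $jl$ cross, then for one choice of sign, $t_{jk}^{\pm1}$ moves the chord $jl$ to the other side of the hole $k$. Thus $t_{jk}^{\pm1}t_{jl}t_{jk}^{\mp1}$ commutes with $t_{ik}$. By the previous paragraph, this conjugate has the same image as $t_{jl}$.
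\end{proof}

\section{A formula for twists}\label{sec:formula}

\subsection{Cutting and regluing}
Let $P\subset Y\sm L$ be a compact connected three-dimensional submanifold. Let $X=P\times[\frac13,\frac23]$, and let $Z$ be the closure of its complement in $Y\times[0,1]$. Then $\del X$ is the double $DP$ of $P$. If $f$ is a diffeomorphism supported in the interior of $P$, let $\wh f$ be the diffeomorphism of $DP$ which is $f$ on $P\times\{\frac23\}$ and the identity elsewhere.

Choose an arc in $Y\times(0,\frac13]$ from a dividing arc of $L_1\times[0,1]$ to an interior point of $P\times\{\frac13\}$. Push a finger of $L_1\times[0,1]$ along it, until the tip enters $X$ as a boundary parallel disk with one dividing arc. What remains in $Z$ is a decorated cobordism $(Z,\mc{F})$ from $(Y,L)\sqcup(DP,O)$ to $(Y,L)$.

Fix $\mf{s}$, and use the same letter for the product $\Spinc$ structure on $Y\times[0,1]$ and for its restrictions. For $y\in\HF^-(DP,\mf{s})$, put
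\[
\Theta(y)=F_{Z,\mc{F},\mf{s}}(\,\cdot\otimes y).
\]
This is an endomorphism of $\CFL(Y,L,\mf{s})$, well defined up to homotopy and additive in $y$. Suppose that $(X',\mf{s}')$ is any connected $\Spinc$ four-manifold with boundary $(DP,\mf{s})$. By (F2) and (F3),
\begin{equation}\label{eq:glue}
\Theta([X',\mf{s}'])\simeq\sum_{\mf{u}|_Z=\mf{s},\ \mf{u}|_{X'}=\mf{s}'}F_{Z\cup X',L\times[0,1],\mf{u}}.
\end{equation}

\begin{lem}\label{lem:local}
Let $x=[X,\mf{s}]$. Then $\Theta(x)\simeq\Id$. If $\wh f$ preserves $\mf{s}|_{DP}$, then $f$ preserves $\mf{s}$, and $\rho(f)\simeq\Theta(\rho(\wh f)x)$.
\end{lem}

\begin{proof}
A $\Spinc$ structure on $Y\times[0,1]$ is determined by its restriction to $Y\times\{0\}$. So for $X'=X$ the sum in \eqref{eq:glue} has one term, which is the identity.

Let $h\colon Z\to Z$ be $f\times\Id$ on $P\times[\frac23,1]$ and the identity elsewhere. It fixes $\mc{F}$, and it restricts to $\Id$, $\wh f$ and $f$ on $Y\times\{0\}$, $DP$ and $Y\times\{1\}$. The structure $h^*\mf{s}$ agrees with $\mf{s}$ on $DP$, so it extends over $Y\times[0,1]$. It also agrees with $\mf{s}$ on $Y\times\{0\}$, so $h^*\mf{s}=\mf{s}$. Now (F1) gives $\Theta(\rho(\wh f)x)\simeq\rho(f)\Theta(x)\simeq\rho(f)$.
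\end{proof}

\subsection{The three-torus}
For a primitive class $a\in H_1(T^3)$, let $X_a$ be a copy of $T^2\times D^2$ with boundary $T^3$ in which $a$ bounds a disk. Let $x_a\in\HF^-(T^3)$ be its relative invariant in the torsion $\Spinc$ structure. The following is the computation behind \cite[Theorem~2.2]{Mark}.

\begin{lem}\label{lem:torus}
The map $a\mapsto x_a$ is the restriction of a linear map $H_1(T^3;\F_2)\to\HF^-(T^3)$.
\end{lem}

\begin{proof}
By \cite[Proposition~8.4]{OSabs}, the group $\HF^-(T^3)$ is free over $\F_2[u]$ in the torsion $\Spinc$ structure. Its parts in degrees $\frac12$ and $-\frac12$ are $H^2(T^3;\F_2)$ and $H^1(T^3;\F_2)$, and $H_1(T^3)$ maps the first to the second by contraction.

The cobordism $X_a\sm B^4$ has Euler characteristic $-1$ and signature $0$, so $x_a$ has degree $\frac12$. Since $a$ is null-homologous in $X_a$, it annihilates $x_a$. The kernel of contraction with $a$ on $H^2(T^3;\F_2)$ is spanned by the Poincar\'e dual of $a$. Finally $x_a\neq0$, as we see by applying $\Theta(x)\simeq\Id$ to a thickened torus $P$ in $S^3\sm O$. Therefore $x_a$ is the Poincar\'e dual of $a$ modulo $2$.
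\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Take $P=T\times[-1,1]$. Then $X=T\times Q$ for a rectangle $Q$, and $DP=T\times\del Q$ is a three-torus on which $\mf{s}$ is torsion. There is only one torsion $\Spinc$ structure on $T^3$, so Lemma~\ref{lem:local} applies to $f=\tau_\gamma$.

Let $m$ be the class of $\del Q$. Then $x=x_m$, and $\wh f$ sends $m$ to $m\pm\gamma$. Hence
\[
\rho(\tau_\gamma)\simeq\Theta(x_{m\pm\gamma}).
\]
By Lemma~\ref{lem:torus}, this depends only on $\gamma$ modulo $2$. For primitive $\gamma$, it equals
\[
\Theta(x_m)+\Theta(x_\gamma)\simeq\Id+\Theta(x_\gamma).
\]
Now $X_\gamma=S^1\times D^2\times\del Q$. Cutting $Z\cup X_\gamma$ at height $\frac12$ cuts $\del Q$ into two arcs, and so cuts $X_\gamma$ into two round handles. This identifies $Z\cup X_\gamma$ with $W_\gamma$. A $\Spinc$ structure on $X_\gamma$ is determined by its restriction to the boundary, so \eqref{eq:glue} identifies $\Theta(x_\gamma)$ with the sum in the theorem.
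\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Every torus in $Y$ separates, so Theorem~\ref{thm:formula} shows that every twist acts with order at most two. Now apply Lemmas~\ref{lem:generators} and~\ref{lem:lantern}. When $L=\varnothing$, we also use that the action on $\CF^-(Y)$ factors through the unpointed mapping class group. This holds for rational homology spheres by \cite[Theorem~D]{Zgraph}.
\end{proof}

\subsection{A vanishing theorem}
The formula gives the following test for triviality.

\begin{thm}\label{thm:lspace}
Suppose that $T$ bounds $M\subset Y\sm L$, and that the Dehn filling $N=M(\gamma)$ is a rational homology sphere. Then $U_iV_i(\Id+\rho(\tau_\gamma))\simeq0$ for every $i$. If $N$ is an L-space, then $\rho(\tau_\gamma)\simeq\Id$.
\end{thm}

\begin{proof}
The middle level of $W_\gamma$ has two components, and one of them is $N$. So $N$ is a non-separating hypersurface disjoint from $L\times[0,1]$. Push two fingers of $L_i\times[0,1]$, each centered on a dividing arc, into a collar of $N$, one from each side. Regard the collar, with its two disks, as a cobordism from the empty set to $(N,O)\sqcup(-N,O)$, and call its invariant $\theta$. Since $H^1(N)=0$, (F2) writes each map $F_{W_\gamma,L\times[0,1],\mf{u}}$ in the form $G(\,\cdot\otimes\theta)$, where $G$ is the map of the complement of the collar.

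The collar is in turn a composition. The first part is a collar containing an annulus between its two ends. The second part, attached along $N$, is $N\times[0,1]$ with one boundary parallel disk at each end. So $\theta$ is in the image of $\Omega\otimes\Id$ on homology, where $\Omega$ is the map of the second part.

The map $\Omega$ preserves the Alexander grading \cite{Zgr}, so it is determined by its reduction at $V_i=1$. By \cite[Theorem~C]{Zlink}, this reduction is the graph cobordism map of a broken path. That map is the derivative of the differential of $\CF^-(N)$ with respect to $u=U_iV_i$ \cite{Zgraph,Zdual}.

In each $\Spinc$ structure, $\CF^-(N)$ is the sum of one copy of $\F_2[u]$ and complexes of the form $\del a=u^kb$. The derivative vanishes on the first summand. On the others, $u$ times the derivative is null-homotopic, via $a\mapsto ka$ and $b\mapsto0$. Thus $u\Omega\simeq0$, and $\Omega\simeq0$ if $N$ is an L-space. Theorem~\ref{thm:formula} completes the proof.
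\end{proof}

\section{Residues}\label{sec:residues}

\subsection{A trace identity}
Let $k=\ol{\F}_2$ and $R=k[U,V]$. A \emph{complex} will mean a finitely generated free $R$-module with a differential, bigraded as in Section~\ref{sec:basics}. The maps $\Phi$ and $\Psi$ are defined on any complex. A complex is \emph{torsion} if some powers of $U$ and of $V$ act on it by null-homotopic maps. The homology of a torsion complex is finite dimensional.

Let $\J=R[V^{-1}]/R$ and $\I=\J[U^{-1}]/\J$. The module $\I$ has a basis of monomials $U^{-a}V^{-b}$ with $a,b\geq1$. Let $\Res\colon\I\to k$ be the coefficient of $U^{-1}V^{-1}$. For a complex $C$, the exact sequences
\[
0\to\J\to\J[U^{-1}]\to\I\to0,\qquad 0\to R\to R[V^{-1}]\to\J\to0
\]
give two connecting homomorphisms. Their composite is a natural $R$-linear map
\[
\delta\colon H_*(C\otimes\I)\to H_*(C).
\]
Each element of its image is killed by powers of $U$ and of $V$. If $C$ is torsion, then $C\otimes\J[U^{-1}]$ and $C[V^{-1}]$ are acyclic, so $\delta$ is an isomorphism.

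An $R$-linear map $g\colon C\to C\otimes\I$ is a matrix with entries in $\I$. It has finite rank over $k$, and it has a matrix trace $\tr_R(g)\in\I$.

\begin{lem}\label{lem:trace}
For every $R$-linear chain map $g\colon C\to C\otimes\I$,
\[
\Res\tr_R(\Psi\Phi g)=\tr_k\bigl(\delta g_*\colon H_*(C)\to H_*(C)\bigr).
\]
\end{lem}

\begin{proof}
Split both exact sequences over $k$ using monomials. The connecting homomorphisms are then induced by $k$-linear chain maps
\[
\delta_1\colon C\otimes\I\to C\otimes\J,\qquad\delta_2\colon C\otimes\J\to C.
\]
The first applies $\del$ and keeps the terms with non-negative $U$-exponent and negative $V$-exponent. The second applies $\del$ and keeps the terms with non-negative $V$-exponent.

The chain map $\delta_2\delta_1g$ has finite rank. Its traces on $\operatorname{im}\del$ and on $C/\ker\del$ are equal, and so cancel in characteristic two. Hence its trace on $C$ equals its trace on $H_*(C)$.

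Write $\del=\sum U^iV^jA_{ij}$ and $g=\sum U^{-a}V^{-b}G_{ab}$, with matrices $A_{ij}$ and $G_{ab}$ over $k$. The term $A_{pq}A_{ij}G_{ab}$ of $\delta_2\delta_1g$ can return a monomial $U^rV^s$ to itself only if $a=i+p$ and $b=j+q$. In that case, the monomial survives all three maps exactly when
\[
p\leq r<a\qquad\text{and}\qquad0\leq s<q.
\]
There are $iq$ such monomials. Therefore
\[
\tr_k(\delta_2\delta_1g)=\sum_{i,j,p,q}iq\,\tr(A_{pq}A_{ij}G_{i+p,j+q}).
\]
Since $\Phi=\sum iU^{i-1}V^jA_{ij}$ and $\Psi=\sum qU^pV^{q-1}A_{pq}$, this is $\Res\tr_R(\Psi\Phi g)$.
\end{proof}

\begin{thm}\label{thm:split}
Let $C$ be an indecomposable complex, and let $\varphi\colon C\to C'$ be a homogeneous chain map. Then $\varphi\Psi\Phi\not\simeq0$ if and only if $C$ is torsion, $\dim H_*(C)$ is odd, and $\varphi$ has a left homotopy inverse.
\end{thm}

\begin{proof}
The pairing
\[
\Hom_R(C,C')\times\Hom_R(C',C\otimes\I)\to k,\qquad(\psi,g)\mapsto\Res\tr_R(g\psi),
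\]
is perfect in complementary bidegrees, and the two differentials are adjoint. So $\varphi\Psi\Phi\not\simeq0$ exactly when it pairs non-trivially with some homogeneous chain map $g$.

Such a $g$ is a cycle in $\Hom_R(C',C)\otimes\I$. Let $f\colon C'\to C$ be a homogeneous chain map representing $\delta[g]$. Naturality of $\delta$, applied to evaluation at cycles of $C'$, gives $f_*=\delta g_*$. Lemma~\ref{lem:trace}, applied to $g\varphi$, now gives
\begin{equation}\label{eq:pair}
\Res\tr_R(g\varphi\Psi\Phi)=\tr_k\bigl((f\varphi)_*\colon H_*(C)\to H_*(C)\bigr).
\end{equation}

Suppose that this number is non-zero. Then $f\varphi$ has bidegree $(0,0)$. The chain endomorphisms of $C$ in this bidegree form a finite dimensional algebra, which is local because $C$ is indecomposable. So $f\varphi$ is a scalar $c$ plus a nilpotent map, and $c\neq0$. Thus $f\varphi$ is invertible, and $\varphi$ has a left inverse. Since $[f]$ is killed by powers of $U$ and of $V$, so is $[\Id_C]$, and $C$ is torsion. The right side of \eqref{eq:pair} is then $c\dim H_*(C)$, so this dimension is odd.

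Conversely, if $C$ is torsion then so is $\Hom_R(C',C)$, and $\delta$ is an isomorphism for it. We can then choose $g$ so that $f$ is a left homotopy inverse of $\varphi$. The right side of \eqref{eq:pair} becomes $\dim H_*(C)$.
\end{proof}

\subsection{The criterion}
Let $M$ be the exterior of $K$, with meridian $\mu$ and longitude $\lambda$, and let $J=K\#-K$. The manifold $X=M\times[\frac13,\frac23]$ is the exterior of the standard ribbon disk for $J$, and $DM=S^3_0(J)$. There is a unique $\Spinc$ structure on $X$. Its relative invariant $x\in\HF^-(S^3_0(J))$ has degree $\frac12$.

Let $\tau$ be the twist $\tau_\lambda$ inside the top copy of $M$. This is the swallow-follow twist of $J$. It is supported away from $J$, so it acts on every surgery along $J$. Put
\[
y=x+\rho(\tau)x.
\]
Let $G_n\colon\HF^-(S^3_n(J))\to\HF^-(S^3_{n+1}(J))$ be the map, summed over $\Spinc$ structures, of a two-handle attached along a meridian of $J$ with framing $-1$. For these maps we use coefficients in $\F_2[[u]]$, which loses no information in torsion $\Spinc$ structures. Each $G_n$ commutes with $\rho(\tau)$, because $\tau$ extends over the cobordism.

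\begin{lem}\label{lem:inject}
If $y\neq0$, then $G_n\cdots G_1G_0(y)\neq0$ for every $n\geq0$.
\end{lem}

\begin{proof}
By the surgery exact triangle \cite{OSprop,MO}, the kernel of $G_n$ is the image of the map $\HF^-(S^3)\to\HF^-(S^3_n(J))$ induced by the trace of the surgery.

For $n=0$, the part of this image in the torsion $\Spinc$ structure lies in degrees $-\frac12-2j$ with $j\geq0$. Since $y$ has degree $\frac12$, we get $G_0(y)\neq0$.

For $n\geq1$, the trace contains a sphere of square $n$, because $J$ is slice. Its map therefore factors through the relative invariants of a neighborhood of that sphere. These are $u$-torsion, since $b_2^+>0$ \cite{OSfour}, and they lie in the Floer homology of a lens space, so they vanish. Hence $G_n$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We first show that (1) and (2) are equivalent. Extending scalars does not affect whether a map is null-homotopic, so we work over $k$. After inverting $U$, the ring of homotopy classes of endomorphisms of $\CFK(K)$ becomes the domain $R[U^{-1}]$. Hence the projections to all indecomposable summands but one are killed, up to homotopy, by a power of $U$. The same holds for $V$, and inverting both variables shows that the exceptional summand is the same. So one summand has infinite dimensional homology, and all the others are torsion. In particular, every odd summand is torsion.

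In a basis adapted to the decomposition, $\Psi\Phi$ is block diagonal. By Theorem~\ref{thm:split} with $\varphi=\Id$, a block is null-homotopic exactly when its summand is not odd. This proves the equivalence.

Statement (3) implies (2), by taking $(Y,L)=(S^3,K)$.

Assume (2). Then $\tau$ acts on $\CFK(J)$ by $\xi_K\otimes\Id\simeq\Id$. By the large surgery isomorphism, it acts trivially on $\HF^-(S^3_{n+1}(J))$ for $n\gg0$. Hence
\[
G_n\cdots G_0(y)=(\Id+\rho(\tau))\,G_n\cdots G_0(x)=0,
\]
and $y=0$ by Lemma~\ref{lem:inject}.

Now let $M\subset Y\sm L$. Condition (2) is preserved by mirroring, so we may assume that the embedding preserves orientation. Every $\Spinc$ structure on $Y$ induces the torsion one on $DM$. Lemma~\ref{lem:local}, with $P=M$, gives
\[
\rho(\tau_\lambda)\simeq\Theta(x+y)=\Theta(x)\simeq\Id .
\]
Since $M(\mu)=S^3$, Theorem~\ref{thm:lspace} gives $\rho(\tau_\mu)\simeq\Id$ as well. This proves (3).
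\end{proof}

\section{Computations}\label{sec:computations}

The parity of a torsion summand $S$ can be read from its generators. Let $\Delta_S(t)$ be the Euler characteristic of $S/(U,V)$, graded by the Alexander grading. It is the contribution of $S$ to the Alexander polynomial.

\begin{lem}\label{lem:parity}
If $S$ is torsion, then $\dim H_*(S)\equiv\frac12\Delta_S''(1)\pmod2$.
\end{lem}

\begin{proof}
Let $h(t)$ be the graded Euler characteristic of $H_*(S)$. The long exact sequences for multiplication by $U$ and by $V$ give $\Delta_S(t)=(1-t)(1-t^{-1})h(t)$. So $\frac12\Delta_S''(1)=-h(1)$.
\end{proof}

\begin{cor}
Suppose that $V_0(K)=V_0(-K)=0$ and that $K$ has Arf invariant one. Then $\CFK(K)$ has an odd summand.
\end{cor}

\begin{proof}
The first assumption implies that $\CFK(K)$ is homotopy equivalent to the sum of the complex of the unknot and a torsion complex \cite{Hom}. So the polynomials $\Delta_S$ of the torsion summands add up to $\Delta_K-1$. The Arf invariant is $\frac12\Delta_K''(1)$ modulo $2$, and Lemma~\ref{lem:parity} applies.
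\end{proof}

If $K$ is thin, then $\CFK(K)$ is the sum of a staircase with $2|\tau(K)|+1$ generators and some unit squares \cite{Pet}; here $\tau(K)$ is the concordance invariant. Each square has one-dimensional homology. So there is an odd summand exactly when $\det K>2|\tau(K)|+1$, in agreement with \cite[Theorem~6.1]{Sar}. In the other direction, if $\CFK(K)$ is homotopy equivalent to an indecomposable complex, as it is for L-space knots, then there is no odd summand.

The rank of the group in Theorem~\ref{thm:abelian} is unbounded. For the connected sum of $n$ figure-eight knots, the twist along the $i$th swallow-follow torus acts on $\wh{\HFK}(4_1)^{\otimes n}$ by the non-trivial involution $\xi_{4_1}$ of the $i$th factor. These maps generate $(\Z/2)^n$.

We end with the application to corks. As in \cite{DMZ}, the manifold $C_{K,m}$ is obtained from the ribbon disk exterior $X$ by attaching a two-handle along a meridian of $J$ with framing $-m$.

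\begin{proof}[Proof of Corollary~\ref{cor:cork}]
If there is no odd summand, apply Theorem~\ref{thm:criterion} to $M\subset\del C_{K,m}$.

Suppose that there is one. Then $\xi_K\not\simeq\Id$. Lemma~\ref{lem:local}, applied to $M\subset S^3\sm K$, shows that $y\neq0$. By the composition law, $G_0(x)$ is the relative invariant $[C_{K,1}]$. So Lemma~\ref{lem:inject} gives
\[
[C_{K,1}]+\rho(\tau)[C_{K,1}]=G_0(y)\neq0.
\]

Let $m\geq1$, and suppose that $\tau$ extends over $C_{K,m}$. Attach $m-1$ further two-handles, with framing $-1$, along meridians of the attaching circle of the $(-m)$-framed handle. They are disjoint from the support of $\tau$. So $\tau$ extends over the resulting manifold, which is $C_{K,1}\#(m-1)\ol{\mathbb{CP}}{}^2$. The extension permutes the $\Spinc$ structures with $c_1^2=1-m$. By the blow-up formula \cite{OSfour}, each of these has relative invariant $[C_{K,1}]$. Hence $\rho(\tau)$ fixes $[C_{K,1}]$, a contradiction. The case $m<0$ follows by mirroring $K$.
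\end{proof}

\end{document}
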